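\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{remark}
\newtheorem{rema}[thm]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\hP}{\widehat{\mathrm{P}}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\fh}{\mathfrak{h}}

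\title{Ambient metrics of self-dual Walker structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C18, 53B30, 53C25, 53C29}
\keywords{Fefferman--Graham ambient metric, Self-dual conformal structure, Walker metric,
Weyl structure, Tractor connection, Conformal holonomy}

\begin{document}

\begin{abstract}
We give a geometric construction of Ricci-flat Fefferman--Graham ambient metrics for self-dual
Walker metrics in dimension four, a class for which Hammerl, Sagerschnig, \v{S}ilhan and
\v{Z}\'adn\'ik left this problem open.
A Weyl structure determines a plane subbundle of the tractor bundle, and the tractor connection
induces a metric on its total space.
For self-dual conformal structures, we find an algebraic condition on the Rho and Cotton tensors
that makes this metric Ricci-flat.
We then solve the condition for every self-dual Walker metric, locally on a dense open set.
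The resulting ambient metrics are in closed form, require no analyticity, and include examples
whose conformal and ambient holonomy algebras are both $\mathfrak{so}(3,3)$.
\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

The ambient metric of Fefferman and Graham \cite{FG} extends an $n$-dimensional conformal manifold
to a Ricci-flat cone of dimension $n+2$.
In general it is known only as a formal power series.
For $n=4$, the series is obstructed by the Bach tensor and, when the obstruction vanishes, it is
not unique.
The Bach tensor vanishes for conformally Einstein structures and for self-dual ones.
In the first case there is a closed formula for the ambient metric.
In the second case no such formula is known.

Most explicit ambient metrics in the literature are tied to a reduction of the conformal holonomy.
This applies to products of Einstein metrics \cite{GL}, to the examples of \cite{ALN}, to null Ricci
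Walker metrics \cite{ALLN} and to Patterson--Walker (PW) metrics \cite{HSSTZ}.
Hammerl, Sagerschnig, \v{S}ilhan and \v{Z}\'adn\'ik \cite{HSSZ} extended the last construction to
modified PW metrics.
In dimension four, these belong to the larger class of \emph{self-dual Walker metrics}, i.e.\
self-dual metrics of signature $(2,2)$ with a parallel distribution $V$ of self-dual isotropic planes.
By \cite[Theorem 7.1]{CGGV}, which builds on \cite{DGV}, they are locally exactly the metrics
\begin{equation} \label{walker}
\begin{gathered}
g=2\,\dd x^i\dd p_i+B_{ij}\,\dd x^i\dd x^j, \\
B_{ij}=(U^kp_k)\,p_ip_j+p_{(i}T_{j)}{}^kp_k-2\,\Gamma_i{}^k{}_j\,p_k+\Phi_{ij}
\end{gathered}
\end{equation}
on the cotangent bundle of a surface, $V$ being the vertical distribution.
Here $U$, $T$, $\Gamma$ and $\Phi$ are an arbitrary vector field, endomorphism field, torsion-free
connection and symmetric 2-tensor on the surface.
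Modified PW metrics have $U=0$ and $T=0$.
In \cite[section 7]{HSSZ}, an ambient metric is verified by computer in the case where $U=0$ and $T$
is a multiple of the identity, and it is pointed out that a geometric construction for the whole
class is missing.
In this article we supply one.

Our first result concerns arbitrary self-dual structures.
Relative to a metric $g$ with Levi-Civita connection $D$, a Weyl structure is given by a 1-form $\Ups$.
Its Rho and Cotton tensors are
\begin{equation} \label{hats}
\hP_{ab}=\Rho_{ab}-D_a\Ups_b+\Ups_a\Ups_b-\tfrac12|\Ups|^2g_{ab}, \qquad
\hC(\xi,\eta)=C(\xi,\eta)-W(\xi,\eta)\Ups^\sharp ,
\end{equation}
where $\Rho$, $C$ and $W$ are the Schouten, Cotton and Weyl tensors of $g$.
In $\hC_{abc}$, the indices $a,b$ are the form indices.
We call the Weyl structure \emph{chiral} if $\hC_{ab[c}\hP^{\,b}{}_{d]}$ is self-dual in $c,d$.
Theorem \ref{main} states:

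\begin{ithm} \label{thm-A}
Let $\Ups$ be a chiral Weyl structure on a self-dual conformal 4-manifold of split or definite
signature. Then
\begin{equation} \label{ambient}
\bg=2\,(\dd t-t\Ups)(\dd u+u\Ups)+g\bigl((t+u\hP)\,\cdot\,,(t+u\hP)\,\cdot\,\bigr)
\end{equation}
is an ambient metric of the conformal class, and it is Ricci-flat wherever it is non-degenerate.
\end{ithm}
\noindent
Geometrically, $t$ and $u$ are fibre coordinates on a plane subbundle $L$ of the standard tractor
bundle $\cT$, and $\bg=\langle\nabla Z,\nabla Z\rangle$, where $Z$ is the tautological section and
$\nabla$ is the tractor connection.

For $\Ups=0$, the metric \eqref{ambient} was introduced by Armstrong and Leistner \cite{AL}.
They showed that the tractor connection becomes a metric connection whose torsion is given by the
Cotton tensor, and they obtained Ricci-flatness in the torsion-free case of an Einstein metric.
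Ambient gauges adapted to Weyl structures are studied in \cite{JKL}.
The new point in Theorem \ref{thm-A} is that the torsion need not vanish.
It is enough that it does not affect the anti-self-dual part of the connection.
We detect this using Pleba\'nski's observation \cite{Pl} that this part is determined by the
anti-self-dual 2-forms.

The main result of the article is that self-dual Walker metrics carry chiral Weyl structures,
see Theorems \ref{canonical} and \ref{quadratic} and Corollary \ref{dense}:

\begin{ithm} \label{thm-B}
Let $g$ be a smooth self-dual Walker metric.
\begin{enumerate}[(a)]
\item On the set where the scalar curvature is non-zero, there is a unique Weyl structure with
$\hC(v,\cdot)=0$ for all $v\in V$, and it is chiral.
The Ricci-flat ambient metric \eqref{ambient} depends only on $[g]$ and $V$.
It is induced on the plane bundle
\[
L=\{Z\in\cT : F(v,\cdot)Z=0 \text{ for all } v\in V\},
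\]
where $F$ is the tractor curvature.
\item If $g$ is given by \eqref{walker} with $U=0$, and $\mathring T$ is the trace-free part of $T$,
then
\[
\Ups=\mathring T_i{}^kp_k\,\dd x^i
\]
is chiral on the whole cotangent bundle.
The Ricci-flat ambient metric \eqref{ambient} is polynomial in $t$, $u$ and $p_i$.
\end{enumerate}
One of the two cases applies near each point of a dense open set.
\end{ithm}
\noindent
By \cite{LM}, a split-signature metric is locally conformal to a Walker metric as soon as a multiple
principal direction of its self-dual Weyl tensor defines an integrable distribution.
Hence Theorem \ref{thm-B} covers all self-dual conformal structures with such a foliation.

No reduction of holonomy is involved, as Theorem \ref{holonomy} shows:

\begin{ithm} \label{thm-C}
There are polynomial self-dual Walker metrics on $\R^4$ whose conformal holonomy algebra is
$\mathfrak{so}(3,3)$ and for which \eqref{ambient} is a polynomial Ricci-flat metric with holonomy
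algebra $\mathfrak{so}(3,3)$.
\end{ithm}
\noindent
When these ambient metrics are put in the usual normal form with respect to $g$, their expansion
does not terminate.

We do not obtain ambient metrics for all self-dual structures, nor at all points of a self-dual
Walker manifold.
Section \ref{Limits} describes two obstacles.
Near a zero of the scalar curvature there may be no chiral Weyl structure at all, so the dense open
set in Theorem \ref{thm-B} cannot be replaced by the whole manifold.
Moreover, on a non-flat self-dual manifold no ambient metric is given in all scales by one
polynomial formula in the curvature.

\section{Construction} \label{Construction}

In this section we associate a metric to any Weyl structure and prove the criterion for its
Ricci-flatness, see Theorem \ref{main}.

\subsection{Preliminaries} \label{Prelim}

Let $(M,[g])$ be a smooth oriented conformal 4-manifold of signature $(2,2)$ or $(4,0)$.
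Products of 1-forms are symmetric, $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.
A bilinear form $A$ is identified with the endomorphism given by $g(A\xi,\eta)=A(\xi,\eta)$.
Our conventions are $R(\xi,\eta)=[D_\xi,D_\eta]-D_{[\xi,\eta]}$,
$\Rho=\frac12(\Ric-\frac16\Scal g)$, $C(\xi,\eta)=(D_\xi\Rho)\eta-(D_\eta\Rho)\xi$ and
\begin{equation} \label{RW}
R(\xi,\eta)\zeta=W(\xi,\eta)\zeta+\Rho(\eta,\zeta)\xi+g(\eta,\zeta)\Rho\xi
-\Rho(\xi,\zeta)\eta-g(\xi,\zeta)\Rho\eta .
\end{equation}
Bivectors act as skew endomorphisms by $(a\wedge b)c=\langle b,c\rangle a-\langle a,c\rangle b$.
The Hodge star splits $\Lambda^2TM=\Lambda_+\oplus\Lambda_-$ into two commuting ideals.
The structure is \emph{self-dual} if $W$ takes values in $\Lambda_+$.

In the scale $g$, the standard tractor bundle is $\cT=\R X\oplus TM\oplus\R Y_g$, see \cite{BEG}.
The tractors $X$ and $Y_g$ are null and orthogonal to $TM$, and $\langle X,Y_g\rangle=1$.
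The tractor connection and its curvature $F$ are
\begin{equation} \label{tractor}
\begin{gathered}
\nabla_\xi X=\xi, \qquad
\nabla_\xi\eta=D_\xi\eta-\Rho(\xi,\eta)X-g(\xi,\eta)Y_g, \qquad
\nabla_\xi Y_g=\Rho\xi, \\
F=W+C\wedge X .
\end{gathered}
\end{equation}

\subsection{Weyl structures} \label{Weyl}

A Weyl structure can be described as a subbundle $L\subset\cT$ of signature $(1,1)$ containing $X$,
cf.\ \cite{CS}.
Any such $L$ is spanned by $X$ and the null tractor
\[
Y=Y_g-\Ups^\sharp-\tfrac12|\Ups|^2X
\]
for a unique 1-form $\Ups$.
We put $Q:=L^\perp$ and identify $TM$ isometrically with $Q$ by $\eta\mapsto\eta+\Ups(\eta)X$.
In particular, $\Lambda^2Q=\Lambda_+\oplus\Lambda_-$.
Let $\theta$ and $\pi$ be the $Q$-valued 1-forms $\theta(\xi)=\xi$ and $\pi(\xi)=\hP\xi$.
With $W$ now regarded as $\Lambda^2Q$-valued and $\hC$ as $Q$-valued, formulas \eqref{tractor} and
\eqref{hats} give
\begin{equation} \label{XY}
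\nabla X=\theta-\Ups X, \qquad \nabla Y=\pi+\Ups Y, \qquad F=W+\hC\wedge X .
\end{equation}
Thus $FX=0$ and $FY=\hC$. We also write
\begin{equation} \label{split}
\nabla=\nabla^0+\beta, \qquad \beta=\theta\wedge Y+\pi\wedge X ,
\end{equation}
where $\nabla^0$ is a metric connection preserving $L$ and $Q$, and hence $\Lambda_+$ and $\Lambda_-$.
The corresponding exterior covariant derivatives are $\dd^\nabla$ and $\dd^0$.

The wedge product of two $Q$-valued forms is taken in both the form part and the value part, so it
is $\Lambda^2Q$-valued.
The subscript $-$ denotes the component with values in $\Lambda_-$.

\begin{defn} \label{def-chiral}
A Weyl structure on a self-dual manifold is \emph{chiral} if $(\hC\wedge\pi)_-=0$.
\end{defn}

The Cotton tensor is a divergence of the Weyl tensor, so $\hC$ is self-dual in its form indices.
For a self-dual 2-form $\omega$ and a 1-form $\alpha$ we have
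\begin{equation} \label{star}
*(\alpha\wedge\omega)=\pm\,\omega(\alpha^\sharp,\cdot),
\end{equation}
with a universal sign, and the same holds with the opposite sign for anti-self-dual $\omega$.
Hence the Hodge dual of the 3-form $\hC\wedge\pi$ is a non-zero multiple of
$\hC_{ab[c}\hP^{\,b}{}_{d]}$, and Definition \ref{def-chiral} agrees with the one in the introduction.

\begin{lem} \label{Ctheta}
Every Weyl structure on a self-dual manifold satisfies $(\hC\wedge\theta)_-=0$.
\end{lem}

\begin{proof}
By \eqref{XY} and \eqref{split}, the $\Lambda^2Q$-component of the Bianchi identity $\dd^\nabla F=0$
is $\dd^0W+\hC\wedge\theta=0$.
The first term takes values in $\Lambda_+$.
\end{proof}

\subsection{The ambient metric} \label{Ambient}

We write the points of $L$ as $Z=tX+uY$ and pull back $\cT$ and $\nabla$ to the total space of $L$.
By \eqref{XY}, the derivative of the tautological section is
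\begin{equation} \label{solder}
e:=\nabla Z=(\dd t-t\Ups)X+(\dd u+u\Ups)Y+\varepsilon, \qquad \varepsilon:=t\theta+u\pi .
\end{equation}
Let $\bM\subset L$ be the open set where the endomorphism $t+u\hP$ is invertible.
There $e$ identifies $T\bM$ with $\cT$, and the tangent spaces of the fibres of $\bM\to M$ with $L$.
The pull-back $\bg=\langle e,e\rangle$ of the tractor metric is \eqref{ambient}.
It is homogeneous of degree 2 in $(t,u)$.
The hypersurface $\{u=0,\,t>0\}\subset\bM$ is the ray bundle of metrics in $[g]$, and $\bg$
restricts to $t^2g$ on it.
Thus $\bg$ is a pre-ambient metric in the sense of \cite{FG}.
Such a metric is called \emph{straight} if the Levi-Civita derivative of the Euler field is the
identity.

A form on $\bM$ is \emph{horizontal} if it vanishes upon insertion of any element of $L$.
Horizontal forms are forms on $\cT/L=Q$, and $\varepsilon$ corresponds to the identity of $Q$.
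The following fact underlies the formalism of \cite{Pl}.

\begin{lem} \label{plebanski}
If $\kappa\in Q^*\otimes\Lambda_-$ satisfies $[\kappa,(\varepsilon\wedge\varepsilon)_-]=0$, then
$\kappa=0$.
\end{lem}

\begin{proof}
After complexification, $\Lambda_-$ has a basis $J_1,J_2,J_3$ satisfying the quaternion relations.
Let $\omega_i$ be the 2-form of $J_i$ and write $\kappa=\sum\kappa_iJ_i$.
Then $(\varepsilon\wedge\varepsilon)_-$ is a non-zero multiple of $\sum\omega_iJ_i$, and the
assumption reads $\kappa_j\wedge\omega_k=\kappa_k\wedge\omega_j$ for $j\ne k$.
By \eqref{star}, this means $J_k\kappa_j^\sharp=J_j\kappa_k^\sharp$.
Applying $J_jJ_k$ gives $-J_j\kappa_j^\sharp=J_k\kappa_k^\sharp$.
The three vectors $J_i\kappa_i^\sharp$ are therefore pairwise opposite, so they vanish.
\end{proof}

\begin{thm} \label{main}
For a chiral Weyl structure on a self-dual conformal 4-manifold, the metric \eqref{ambient} is
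straight and Ricci-flat on all of $\bM$.
\end{thm}

\begin{proof}
We first find the Levi-Civita connection.
Under the identification \eqref{solder}, $\nabla$ is a metric connection on $T\bM$ with torsion
\[
\dd^\nabla e=FZ=u\,\hC .
\]
This is a horizontal $Q$-valued 2-form.
The alternation map $Q^*\otimes\mathfrak{so}(Q)\to\Lambda^2Q^*\otimes Q$ is bijective, so there is a
unique horizontal $\Lambda^2Q$-valued 1-form $\kappa$ with $\kappa\cdot\varepsilon=-u\,\hC$.
Here the dot combines the wedge product of forms with the action on values.
As $\Lambda^2Q$ annihilates $L$, we have $\kappa\cdot e=\kappa\cdot\varepsilon$.
Hence $\nabla+\kappa$ is metric and torsion-free, and it is the Levi-Civita connection of $\bg$.
The Euler field corresponds to $Z$, and $(\nabla+\kappa)Z=e$, so $\bg$ is straight.

Next, $[\kappa,\varepsilon\wedge\varepsilon]=2(\kappa\cdot\varepsilon)\wedge\varepsilon
=-2u\,\hC\wedge\varepsilon$.
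The $\Lambda_-$-component of this equation is
\[
[\kappa_-,(\varepsilon\wedge\varepsilon)_-]=-2ut\,(\hC\wedge\theta)_--2u^2(\hC\wedge\pi)_- .
\]
The right-hand side vanishes by Lemma \ref{Ctheta} and chirality.
By Lemma \ref{plebanski}, $\kappa$ takes values in $\Lambda_+$.

By \eqref{XY} and \eqref{split}, the curvature of $\bg$ is
\[
\bR=\bigl(W+\dd^0\kappa+\tfrac12[\kappa,\kappa]\bigr)+\bigl(\hC\wedge X+[\beta,\kappa]\bigr).
\]
The first bracket takes values in $\Lambda_+$.
The second bracket is horizontal and takes values in $Q\wedge L$.
Put $\bR(a,b,c,d)=\langle\bR(a,b)c,d\rangle$. We obtain two properties:
\begin{enumerate}[(i)]
\item For all $c,d\in\cT$, the restriction of the 2-form $\bR(\cdot,\cdot,c,d)$ to $Q$ is self-dual.
Indeed, this form equals $\bR(c,d,\cdot,\cdot)$, and $\bR(c,d)\in\Lambda_+\oplus(Q\wedge L)$.
\item For all $l,l'\in L$ we have $\bR(l,\cdot,l',\cdot)=0$.
Indeed, $\bR(l,\cdot)$ takes values in $\Lambda_+$, which annihilates $L$.
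\end{enumerate}
By (ii), the summand $L$ does not contribute to the Ricci contraction. Thus
\[
\Ric_{\bg}(b,c)=\sum_i\bR(q_i,b,c,q^i),
\]
where $(q_i)$ and $(q^i)$ are dual bases of $Q$.
If $b,c\in L$, this vanishes by (ii).
Let $b\in Q$ and $c\in\cT$, and consider the tensor $\bR(\cdot,\cdot,c,\cdot)$ on $Q$.
By (i), it is self-dual in its first two arguments.
So, by \eqref{star}, its trace is a multiple of the Hodge dual of its alternation.
The alternation vanishes by the first Bianchi identity.
Since the Ricci tensor is symmetric, it is zero.
\end{proof}

\begin{rema} \label{poincare}
The hypersurface $\langle Z,Z\rangle=-1$ is parametrized by $t=1/r$, $u=-r/2$.
It carries the five-dimensional Poincar\'e--Einstein metric
\[
g_+=r^{-2}\Bigl((\dd r+r\Ups)^2
+g\bigl((1-\tfrac12r^2\hP)\,\cdot\,,(1-\tfrac12r^2\hP)\,\cdot\,\bigr)\Bigr),
\qquad \Ric_{g_+}=-4g_+ ,
\]
cf.\ \cite[chapter 4]{FG}.
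\end{rema}

\section{Self-dual Walker metrics} \label{Walker}

We now construct chiral Weyl structures for self-dual Walker metrics.
From here on the signature is $(2,2)$.

\subsection{Spinorial form of the condition} \label{Spinors}

Locally $TM=S\otimes S'$, where $S$ and $S'$ are real plane bundles with symplectic forms
$\epsilon_{AB}$ and $\epsilon_{A'B'}$, and $\Lambda_-=S^2S$, $\Lambda_+=S^2S'$.
In the self-dual case
\[
W_{abcd}=\epsilon_{AB}\epsilon_{CD}\Psi_{A'B'C'D'}, \qquad
\hC_{abc}=\epsilon_{AB}\,\gamma_{CA'B'C'} ,
\]
with $\Psi$ and $\gamma$ symmetric in the primed indices.
The second formula holds because both $C$ and $W\Ups^\sharp$ arise by contracting one index of $W$.
We decompose the Rho tensor as
\[
\hP_{ab}=\phi_{AB}\,\epsilon_{A'B'}+N_{ABA'B'}, \qquad N_{ABA'B'}=N_{AB(A'B')} .
\]
The first summand is its component in $\R g\oplus\Lambda_-$.
The anti-self-dual part of $\hC_{ab[c}\hP^{\,b}{}_{d]}$ is obtained by contracting $C'$ with $D'$ and
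symmetrizing over $C$ and $D$.
As $\gamma$ is symmetric, $\phi$ drops out, and the Weyl structure is chiral if and only if
\begin{equation} \label{chiral-spinor}
\gamma_C{}^{A'B'C'}N_{ADB'C'}+\gamma_D{}^{A'B'C'}N_{ACB'C'}=0 .
\end{equation}

A distribution of self-dual isotropic planes has the form $V=S\otimes o$ for a spinor field $o^{A'}$.

\begin{lem} \label{sufficient}
A Weyl structure with $\hP(V,V)=0$ is chiral in each of the following cases.
\begin{enumerate}[(a)]
\item $\hC(v,\cdot)=0$ for all $v\in V$.
\item $\hC(v,v')=0$ for all $v,v'\in V$, and there are a function $\lambda$ and a trace-free
endomorphism $\varphi$ of $V$ such that, for all $v\in V$ and $\xi\in TM$,
\[
\hP(v,\xi)=g(\lambda v+\varphi v,\xi), \qquad \hP(\xi,v)=g(\lambda v-\varphi v,\xi).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The condition $\hP(V,V)=0$ means $N_{ABA'B'}o^{A'}o^{B'}=0$.
In case (a), $\gamma_{CA'B'C'}$ is a multiple of $o_{A'}o_{B'}o_{C'}$, and \eqref{chiral-spinor}
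follows.

In case (b), we have $\gamma_{CA'B'C'}o^{B'}o^{C'}=0$.
As $\Lambda_-=\mathfrak{sl}(S)$, the endomorphism $\varphi$ is the restriction to $V$ of an element
of $\Lambda_-$, which we also call $\varphi$.
The bilinear form $\hP-\lambda g-\varphi$ vanishes if either argument lies in $V$.
So it is a multiple of $o_{A'}o_{B'}$ and it equals $N$.
Again \eqref{chiral-spinor} follows.
\end{proof}

\subsection{Curvature relations} \label{Curva}

Let $g$ be given by \eqref{walker}, and write $\pa_i=\pa/\pa x^i$ and $\pa^i=\pa/\pa p_i$.
The distribution $V$ is spanned by the fields $\pa^i$, and
\begin{equation} \label{christoffel}
D_{\pa^j}\pa^k=0, \qquad D_{\pa_i}\pa^k=\tfrac12(\pa^kB_{il})\,\pa^l .
\end{equation}
Consequently,
\begin{equation} \label{RV}
R(\pa^i,\pa^j)\pa^k=0, \qquad R(\pa^j,\pa_i)\pa^k=\tfrac12(\pa^j\pa^kB_{il})\,\pa^l .
\end{equation}
For $v\in V$, the map $\eta\mapsto R(\eta,\xi)v$ takes values in $V$, so its trace can be computed
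on $V$.
This gives $\Ric(V,V)=0$ and
\[
\Ric(\pa_i,\pa^k)=\tfrac12\pa^k\pa^lB_{il}
=2U^kp_i+T_i{}^k+\bigl(2U^lp_l+\tfrac14\tr T\bigr)\delta_i^k .
\]
Therefore
\begin{equation} \label{schouten}
\begin{gathered}
\Scal=12\,U^kp_k+3\tr T, \\
\Rho(V,V)=0, \qquad
\Rho(\pa_i,\pa^k)=U^kp_i+\tfrac12\mathring T_i{}^k+\tfrac18(\tr T)\,\delta_i^k .
\end{gathered}
\end{equation}
In particular, $\Rho$ preserves $V$. From \eqref{christoffel} and \eqref{schouten} we get
\begin{equation} \label{cottonVV}
C(\pa^j,\pa^k)=U^k\pa^j-U^j\pa^k\in V .
\end{equation}

\begin{lem} \label{weylV}
For all $v,v',w\in V$ and $\xi\in TM$,
\begin{equation} \label{WV}
W(v,v')w=0, \qquad W(v,\xi)w=\tfrac1{12}\Scal\,g(v,\xi)\,w .
\end{equation}
In spinor terms, $\Psi_{A'B'C'D'}o^{C'}o^{D'}=\psi\,o_{A'}o_{B'}$, where $\psi$ is a non-zero
constant multiple of $\Scal$.
\end{lem}

\begin{proof}
The first equation follows from \eqref{RW}, \eqref{RV} and $\Rho(V,V)=0$.
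It says that $\Psi$ vanishes when contracted with three copies of $o$.
Hence $\Psi_{A'B'C'D'}o^{C'}o^{D'}=\psi\,o_{A'}o_{B'}$ for some function $\psi$, and $W(v,\xi)$ acts
on $V$ as a constant multiple of the scalar $\psi\,g(v,\xi)$.
By \eqref{RW},
\[
W(v,\xi)w=R(v,\xi)w-\Rho(\xi,w)v-g(\xi,w)\Rho v .
\]
By \eqref{RV}, the trace over $w\in V$ is $\Ric(v,\xi)-2\Rho(v,\xi)=\frac16\Scal\,g(v,\xi)$.
This determines the scalar.
\end{proof}

\subsection{Non-zero scalar curvature} \label{Canonical}

An Einstein scale gives a solution of $C=W\Ups^\sharp$, and for generic $W$ this equation determines
$\Ups$, see \cite{KNT} and \cite{GN}.
In our situation it usually has no solution.
We impose only a part of it, which turns out to be uniquely solvable.

\begin{thm} \label{canonical}
Let $g$ be a self-dual Walker metric with nowhere vanishing scalar curvature.
There is a unique Weyl structure such that
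\begin{equation} \label{can}
W(v,\xi)\Ups^\sharp=C(v,\xi) \quad \text{for all } v\in V,\ \xi\in TM .
\end{equation}
It is chiral, and $L$ is the common kernel of the endomorphisms $F(v,\xi)$ with $v\in V$.
\end{thm}

\begin{proof}
We view symmetric primed spinors as binary forms.
By \eqref{cottonVV}, $g(C(v,v'),w)=0$ for $v,v',w\in V$.
So the two cubics $\gamma_C$ that correspond to $\Ups=0$ are divisible by $o$.
A general $\Ups$ changes them by a constant multiple of $\Psi_{A'B'C'D'}\Ups_C{}^{D'}$, and
\eqref{can} requires the results to be multiples of $o^3$.
Thus it suffices to show that the map
\[
S'\longrightarrow\{\text{cubics divisible by } o\}/\R o^3, \qquad
\nu\longmapsto\Psi_{A'B'C'D'}\nu^{D'},
\]
is bijective. It is well defined by Lemma \ref{weylV}, and both spaces have dimension two.
If $\nu$ lies in the kernel, then $\Psi_{A'B'C'D'}o^{C'}\nu^{D'}=0$.
Contracting with $o^{B'}$ gives $\psi\,o_{D'}\nu^{D'}=0$, so $\nu=c\,o$.
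The previous equation now reads $c\,\psi\,o_{A'}o_{B'}=0$, hence $c=0$.
This proves existence, uniqueness and smoothness of $\Ups$.

By \eqref{XY} and \eqref{can}, we have $F(v,\xi)=W(v,\xi)\in\Lambda^2Q$ for $v\in V$.
These endomorphisms annihilate $L$.
If $g(v,\xi)\ne0$, then $W(v,\xi)$ is invertible on $V$ by \eqref{WV} and, being skew, also on
$Q/V\cong V^*$.
So $L$ is their common kernel.

By Lemma \ref{sufficient}(a), it remains to prove $\hP(V,V)=0$.
Since $\hC(V,\cdot)=0$, locally $FY=\dd x^1\wedge\dd x^2\otimes c$ for a tractor field $c$.
The Bianchi identity gives
\[
F\cdot\nabla Y=\dd^\nabla(FY)=\dd x^1\wedge\dd x^2\wedge\nabla c .
\]
Evaluate this 3-form on $(v,v',\xi)$, where $v,v'$ is a basis of $V$.
The right-hand side vanishes, so
\[
W(v,v')\hP\xi+W(v',\xi)\hP v-W(v,\xi)\hP v'=0 .
\]
Taking the inner product with $w\in V$ and using \eqref{WV}, we obtain
\[
\tfrac1{12}\Scal\,\bigl(g(v,\xi)\,\hP(v',w)-g(v',\xi)\,\hP(v,w)\bigr)=0 .
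\]
The values $g(v,\xi)$ and $g(v',\xi)$ can be prescribed independently, hence $\hP(V,V)=0$.
\end{proof}

\begin{cor} \label{natural}
In the setting of Theorem \ref{canonical}, the Ricci-flat ambient metric $\bg$ depends only on $[g]$
and $V$.
Every conformal Killing field lifts to a Killing field of $\bg$.
For every $k\ge1$, there is a differential operator from densities of weight $k-2$ to densities of
weight $-k-2$, with leading part $\Delta^k$, that depends only on $[g]$ and $V$.
\end{cor}

\begin{proof}
The description of $L$ as a kernel involves only $[g]$ and $V$.
At each point, $V$ corresponds to one of at most two double roots of $\Psi$.
Hence local conformal flows preserve $V$, and their lifts to $\cT$ preserve $L$, $\nabla$ and the
tractor metric.
The operators are given by the construction of \cite{GJMS}, which applies to a given straight
ambient metric at every order.
\end{proof}

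By contrast, on general conformal 4-manifolds there is no natural invariant operator with leading
part $\Delta^3$, see \cite{Gr}.

\subsection{Quadratic modifications} \label{Quadratic}

If $U=0$, there is a solution that is regular also at the zeros of the scalar curvature.
It need not satisfy \eqref{can}.

\begin{thm} \label{quadratic}
Let $g$ be the metric \eqref{walker} with $U=0$ and arbitrary $T$, $\Gamma$ and $\Phi$.
Then the Weyl structure $\Ups=\mathring T_i{}^kp_k\,\dd x^i$ is chiral.
The metric \eqref{ambient} is polynomial in $t$, $u$ and $p_i$, and it is non-degenerate exactly where
\begin{equation} \label{Delta}
\bigl(t+\tfrac18u\tr T\bigr)^2+\tfrac14u^2\det\mathring T\ne0 .
\end{equation}
\end{thm}

\begin{proof}
The field $\Ups^\sharp=\mathring T_i{}^kp_k\,\pa^i$ lies in the parallel isotropic distribution $V$.
Therefore $|\Ups|^2=0$, and both $\Ups$ and $D_\xi\Ups$ vanish on $V$.
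By \eqref{christoffel}, $(D_{\pa^k}\Ups)(\pa_i)=\mathring T_i{}^k$.
So \eqref{hats} and \eqref{schouten} give $\hP(V,V)=0$ and
\begin{equation} \label{blocks}
\hP(\pa^k,\pa_i)=\tfrac18(\tr T)\,\delta_i^k-\tfrac12\mathring T_i{}^k, \qquad
\hP(\pa_i,\pa^k)=\tfrac18(\tr T)\,\delta_i^k+\tfrac12\mathring T_i{}^k .
\end{equation}
For $v,v'\in V$, we have $C(v,v')=0$ by \eqref{cottonVV} and $W(v,v')\Ups^\sharp=0$ by \eqref{WV}.
Hence Lemma \ref{sufficient}(b) applies.

The components of $g$, $g^{-1}$ and $\Ups$ are polynomial in $p_i$, hence so are those of $\hP$.
The endomorphism $\hP$ is block triangular with diagonal blocks \eqref{blocks}, so $\det(t+u\hP)$ is
the square of the expression in \eqref{Delta}.
\end{proof}

\begin{cor} \label{dense}
Every self-dual Walker metric admits a chiral Weyl structure, and thus the Ricci-flat ambient metric
\eqref{ambient}, near each point of a dense open set.
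\end{cor}

\begin{proof}
The union of $\{\Scal\ne0\}$ and the interior of $\{\Scal=0\}$ is open and dense.
Theorem \ref{canonical} applies on the first set.
On the second set, \eqref{schouten} forces $U=0$ in any local normal form \eqref{walker}, so Theorem
\ref{quadratic} applies.
\end{proof}

\begin{rema}
If $U=0$ and $\mathring T=0$, then $\Ups=0$, and the substitution $u=t\rho$ puts \eqref{ambient} in
the normal form
\begin{equation} \label{normal}
\bg=2\rho\,\dd t^2+2t\,\dd t\,\dd\rho+t^2g_\rho
\end{equation}
with $g_\rho=g+2\rho\Rho+\rho^2\Rho^2$.
These are the metrics $g$ treated by computer in \cite[section 7]{HSSZ}.
If $T=0$, then $\Rho^2=0$ and we recover \cite[Theorem D]{HSSZ} in dimension four.
\end{rema}

\section{Example with full holonomy} \label{Example}

Let $a,b$ be real constants with $ab\ne0$ and $a\ne\pm b$.
In \eqref{walker}, take $U=0$, $\Gamma=0$, $\Phi=0$ and $T=\operatorname{diag}(3a+b,\,a+3b)$.
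With $\sigma_1=p_1\dd x^1$ and $\sigma_2=p_2\dd x^2$, the metric and the Weyl structure of Theorem
\ref{quadratic} are
\begin{equation} \label{ex}
g=2\,\dd x^i\dd p_i+(\sigma_1+\sigma_2)\bigl((3a+b)\sigma_1+(a+3b)\sigma_2\bigr), \qquad
\Ups=(a-b)(\sigma_1-\sigma_2).
\end{equation}
By \eqref{schouten}, $\Scal=12(a+b)$ and the eigenvalues of $\Rho$ are $a$ and $b$.
The fields $h_i=\pa_i-\frac12B_{ij}\pa^j$ span an isotropic complement $H$ of $V$.
A direct computation gives
\begin{equation} \label{exP}
\begin{split}
\bigl(\Rho(h_i,h_j)\bigr)&=\tfrac12(a^2-b^2)\begin{pmatrix}p_1^2&0\\0&-p_2^2\end{pmatrix}, \\
\bigl(\hP(h_i,h_j)\bigr)&=(a-b)\begin{pmatrix}-b\,p_1^2&-2a\,p_1p_2\\2b\,p_1p_2&a\,p_2^2\end{pmatrix}.
\end{split}
\end{equation}
From the first matrix, \eqref{christoffel} and $D_{\pa^k}h_i=0$, one finds
$C(\pa^k,h_i)=(a+b)\,\delta_i^k\,\Ups^\sharp$.
In view of \eqref{WV}, this Weyl structure satisfies \eqref{can}, so the two constructions of section
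\ref{Walker} agree here.

Put $u=t\rho$, $\lambda=1+a\rho$ and $\mu=1+b\rho$.
Substituting \eqref{blocks} and \eqref{exP} into \eqref{ambient} yields
\begin{equation} \label{exG}
\begin{split}
\bg={}&2\rho\,\dd t^2+2t\,\dd t\,\dd\rho \\
&+t^2\Bigl(-2\Ups\,\dd\rho+2\lambda\mu\,\dd x^i\dd p_i
+\mu f_1\,\sigma_1^2+4(a+b)\lambda\mu\,\sigma_1\sigma_2+\lambda f_2\,\sigma_2^2\Bigr),
\end{split}
\end{equation}
where $f_1=3a+b+a(a+3b)\rho$ and $f_2=a+3b+b(3a+b)\rho$.
Replacing $p_1$ by $\lambda p_1/\mu$ and $p_2$ by $\mu p_2/\lambda$ removes the term $\Ups\,\dd\rho$.
The result is the normal form \eqref{normal} with
\[
g_\rho=2\lambda^2\dd x^1\dd p_1+2\mu^2\dd x^2\dd p_2
+\frac{\lambda^2f_1}{\mu}\,\sigma_1^2+4(a+b)\lambda\mu\,\sigma_1\sigma_2
+\frac{\mu^2f_2}{\lambda}\,\sigma_2^2 .
\]
Since $f_1(-1/b)=(b^2-a^2)/b\ne0$, the family $g_\rho$ has a pole, and its Taylor series in $\rho$
does not terminate.

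\begin{thm} \label{holonomy}
The conformal holonomy algebra of \eqref{ex} and the holonomy algebra of the Ricci-flat metric
\eqref{exG} near $\rho=0$ are both equal to $\mathfrak{so}(3,3)$.
\end{thm}

\begin{proof}
Let $\fh\subset\Lambda^2\cT$ be the bundle of holonomy algebras of $\nabla$.
It is parallel and contains all values of $F$.
By \eqref{can} and \eqref{WV}, it contains an element $K=W(v,\xi)\in\Lambda_+$ that acts as the
identity on $V$.
It also contains $F(\xi,\eta)=W(\xi,\eta)+\hC(\xi,\eta)\wedge X$, where $\hC(\xi,\eta)\in V$.
The operator $\operatorname{ad}K$ has eigenvalues $0,\pm2$ on $\Lambda_+$ and eigenvalue $1$ on
$V\wedge X$, so $W(\xi,\eta)\in\fh$.
By Lemma \ref{weylV}, the endomorphism $W$ of $\Lambda_+$ is triangular with eigenvalues
proportional to $\psi,-2\psi,\psi$.
It is therefore invertible, and $\Lambda_+\subset\fh$.

Differentiating sections of $\Lambda_+$ and using \eqref{split}, we see that $[J,\beta(\xi)]\in\fh$
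for all $J\in\Lambda_+$.
Let $J\in\Lambda_+$ be the element that acts as $1$ on $V$ and as $-1$ on $H$.
Then $\beta(\xi)=[J,[J,\beta(\xi)]]$ lies in $\fh$ for all $\xi$, and so does
\[
[J,\beta(h_i)]-\beta(Jh_i)=(J\hP-\hP J)h_i\wedge X=2\,\hP(h_i,h_j)\,\pa^j\wedge X .
\]
The second matrix in \eqref{exP} has determinant $3ab(a-b)^2p_1^2p_2^2$.
Hence $V\wedge X\subset\fh$ at points with $p_1p_2\ne0$.
Bracketing with $\Lambda_+$ gives $Q\wedge X\subset\fh$, and then $\beta(\xi)\in\fh$ gives
$Q\wedge Y\subset\fh$.
These two subspaces generate $\Lambda^2\cT$.

Along $u=0$ the form $\kappa$ from the proof of Theorem \ref{main} vanishes.
So, along the submanifold $\{t=1,\,u=0\}$, the Levi-Civita connection of $\bg$ is the tractor
connection, and its holonomy algebra contains $\fh$.
\end{proof}

As the metric \eqref{ex} is analytic, the same holonomy algebra is obtained on every connected open
subset.
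In particular, the conformal class has no local Einstein scales, twistor spinors or parallel
isotropic tractor subbundles.

\section{Limits of the construction} \label{Limits}

If $U\ne0$, then \eqref{cottonVV}, \eqref{WV} and \eqref{can} give
$\Ups(\pa^k)=-12\,U^k/\Scal$.
So the Weyl structure of Theorem \ref{canonical} has a pole along $\{\Scal=0\}$.
In general, this cannot be repaired by a different choice.

\begin{prop} \label{nochiral}
The self-dual Walker metric $g=2\,\dd x^i\dd p_i+(p_1+x^1)(p_i\dd x^i)^2$ admits no chiral Weyl
structure on any neighbourhood of the origin.
\end{prop}

\begin{proof}
The metric is flat to second order at the origin.
Hence $W=0$ there, and $\hC=C$ at the origin for every Weyl structure.
To first order, $\Rho(\pa_i,\pa_j)$ is linear in $p$ and independent of $x$, and
$\Rho(\pa_i,\pa^k)=\delta_1^kp_i+\frac14x^1\delta_i^k$.
So, at the origin,
\[
C(\pa^1,\pa^2)=-\pa^2, \qquad C(\pa_1,\pa_2)=\tfrac14\,\pa_2 .
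\]
Write $\pa^1=s_1\otimes o$ and $\pa^2=s_2\otimes o$, and let $S\otimes\iota$ be the span of $\pa_1$
and $\pa_2$.
As $g(\pa_2,\pa^1)=0$, the vector $\pa_2$ is a multiple of $s_1\otimes\iota$.
The two displayed values determine $\gamma$.
They show that, in a suitable basis of $S$, its components are the cubics $\gamma_1=o\iota^2$ and
$\gamma_2=o^2\iota$.

Fix the index $A$ in \eqref{chiral-spinor} and let $n_1,n_2$ be the quadratic forms $N_{A1}$,
$N_{A2}$.
The equations with $C=D$ force $n_1=c_1\iota^2$ and $n_2=c_2o^2$.
The remaining equation is a non-zero multiple of $c_1\iota+c_2o=0$.
Thus \eqref{chiral-spinor} implies $N=0$ at the origin.
Injectivity of a linear map is an open condition, so a chiral Weyl structure would have $N=0$ on a
neighbourhood of the origin.

There $\pi=\phi\,\theta$ for a section $\phi$ of $\operatorname{End}S$.
By \eqref{XY}, the $Q$-components of $FX=0$ and $FY=\hC$ are $\dd^0\theta+\Ups\wedge\theta=0$ and
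$\dd^0\pi-\Ups\wedge\pi=\hC$.
Hence $\hC=(\nabla^0\phi-2\Ups\phi)\wedge\theta$ is the image of an element of
$T^*M\otimes\operatorname{End}S$ under an equivariant map.
This module has no component $S\otimes S^3S'$, so $\hC=0$.
This contradicts $C\ne0$ at the origin.
\end{proof}

Theorem \ref{canonical} involves a division by the scalar curvature, and Theorem \ref{quadratic}
uses the zero section of the cotangent bundle.
Some such ingredient is unavoidable.
By a \emph{natural tensor} we mean a universal linear combination of contractions of the curvature,
its covariant derivatives, the metric and the volume form.

\begin{prop} \label{nonatural}
Let $\bg$ be a straight Ricci-flat ambient metric of a self-dual conformal 4-manifold that is not
conformally flat.
No natural tensor equals, for every metric $g$ in the conformal class, the coefficient $g_{(2)}$ of
$\rho^2$ in the normal form \eqref{normal} of $\bg$ with respect to $g$.
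\end{prop}

\begin{proof}
Suppose the contrary. Then $\Omega:=g_{(2)}-\Rho^2$ is given by a natural tensor as well.
By its behaviour under constant rescalings, we may assume that it consists of contractions of $D^2R$
and of $R\otimes R$.
Fix a point $x$ with $W\ne0$ and a covector $\Ups$ at $x$.
We rescale $g$ by $e^{2f}$, where $f(x)=0$ and $\dd f(x)=\Ups$.
The higher derivatives of $f$ can be chosen so that $\Rho$ and the total symmetrizations of $D\Rho$
and $D^2\Rho$ vanish at $x$.

In this scale, $D_aD_b\Rho_{cd}$ is symmetric in $a,b$ at $x$ and has no totally symmetric part.
So it is determined linearly by $DC$, and hence by $D^2W$.
Thus the trace-free part of $\Omega(x)$, which lies in $S^2S\otimes S^2S'$, is the sum of an
equivariant quadratic function of $W$ and an equivariant linear function of $D^2W$.
The first is zero, since $W\in S^4S'$.
The module $\otimes^2T^*M\otimes S^4S'$ contains $S^2S\otimes S^2S'$ exactly once, so the second is a
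multiple of $D^cD^dW_{acbd}$.
At $x$ this is, up to sign, the Bach tensor, which vanishes.
Hence $\Omega(x)$ is pure trace for every choice of $\Ups$.

On the other hand, by \cite[formula (6.1)]{FG}, the ambient curvature at $\rho=0$, $t=1$ annihilates
the Euler field, restricts to $W$ on $TM$, and satisfies
$\bR(\pa_\rho,\xi,\eta,\pa_\rho)=\pm\Omega(\xi,\eta)$.
The vector $\pa_\rho$ is the null normal of the section $g$ of the ray bundle that has inner product
$1$ with the Euler field.
Modulo the Euler field, the rescaling therefore changes it by $-\Ups^\sharp$.
So $\Omega(x)$ is a polynomial in $\Ups$ with quadratic part
$\pm W(\Ups^\sharp,\cdot,\cdot,\Ups^\sharp)$, which is trace-free.
It must vanish for all $\Ups$, and this forces $W(x)=0$, a contradiction.
\end{proof}

\end{document}
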